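\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{sub}{}[section]
\theoremstyle{plain}
\newtheorem{subsub}{}[sub]

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ko}{\mathcal O}
\newcommand{\bg}{\mathbf G}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Quotients of spaces of decomposable morphisms]
{Quotients of spaces of decomposable morphisms: a short proof of the
theorem of Dr\'ezet and Trautmann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet and Trautmann gave numerical conditions on a polarization under which
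the semi-stable morphisms between two decomposable sheaves $\ke$, $\kf$ have a
good projective quotient by the non-reductive group
$\Aut(\ke)\times\Aut(\kf)$. We derive their theorem from King's moduli spaces
of quiver representations by one elementary exchange argument. It replaces both
their comparison of semi-stability and their study of the boundary. The proof
works under weaker inequalities, and it gives projectivity for every type
$(r,s)$ with no additional condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ke$ and $\kf$ be coherent sheaves on a complex projective variety. To
classify the morphisms $\ke\to\kf$ one has to divide the vector space
$W=\Hom(\ke,\kf)$ by the group $G=\Aut(\ke)\times\Aut(\kf)$, which usually has
a non-trivial unipotent radical. J.-M.~Dr\'ezet and G.~Trautmann \cite{DT}
found effective conditions under which this can be done. We give a short proof
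of their result.

\begin{sub}\label{polar}{\sc Morphisms and polarizations.}

The morphisms of type $(r,s)$ are those between sheaves
\[
\ke=\bigoplus_{1\le i\le r}M_i\ot\ke_i,\qquad
\kf=\bigoplus_{1\le l\le s}N_l\ot\kf_l .
\]
Here $M_i$, $N_l$ are vector spaces of positive dimensions $m_i$, $n_l$, the
sheaves $\ke_i$, $\kf_l$ are simple, and the spaces
\[
A_{ji}=\Hom(\ke_i,\ke_j),\qquad B_{ml}=\Hom(\kf_l,\kf_m)
\]
vanish for $i>j$ and $l>m$. We put $H_{li}=\Hom(\ke_i,\kf_l)$ and write
$a_{ji}$, $b_{ml}$, $h_{li}$ for the dimensions. The standing assumptions of
\cite{DT} on the composition maps, recalled in \ref{setting}, are in force
throughout.

A \emph{polarization} consists of positive rational numbers $\lambda_i$, $\mu_l$
with $\sum\lambda_im_i=\sum\mu_ln_l=1$. A morphism $w$ is \emph{semi-stable} if
\begin{equation}\label{ss}
\sum_i\lambda_i\dim M'_i\ \le\ \sum_l\mu_l\dim N'_l
\end{equation}
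for all subspaces $M'_i\subset M_i$, $N'_l\subset N_l$ such that some point of
the orbit $Gw$ maps $\bigoplus M'_i\ot\ke_i$ into $\bigoplus N'_l\ot\kf_l$. It
is \emph{stable} if, moreover, equality occurs only when the subspaces are all
zero or all full. This is Definition 4.1 of \cite{DT}, because $G$ is the
product of $\prod\GL(M_i)\times\prod\GL(N_l)$ and its unipotent radical. We
denote the two loci by $W^s\subset W^{ss}$. The \emph{associated weights}
$\alpha_i$, $\beta_l$ are the solutions of the triangular systems
\begin{equation}\label{weights}
\lambda_j=\sum_{i\le j}a_{ji}\alpha_i,\qquad \mu_l=\sum_{m\ge l}b_{ml}\beta_m .
\end{equation}
\end{sub}

\begin{sub}{\sc Existence of quotients.}

The conditions involve constants $\bar c_l$, $\bar d_i$ of linear algebra, which
do not depend on the polarization and are defined in \ref{constants}. An
inequality for $\lambda_2$ is to be omitted if $r=1$, and one for $\mu_{s-1}$ if
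$s=1$.

\begin{subsub}\label{main}{\bf Theorem:}
Suppose that all $\alpha_i$ and all $\beta_l$ are positive and that
\begin{equation}\label{cond}
\lambda_2\ \ge\ a_{21}\sum_l\beta_l\,\bar c_l,\qquad
\mu_{s-1}\ \ge\ b_{s,s-1}\sum_i\alpha_i\,\bar d_i .
\end{equation}
Then there is a good quotient $W^{ss}\to W^{ss}/\!/G$ onto a normal projective
variety. It restricts to a geometric quotient $W^s\to W^s/G$ onto a smooth open
subvariety.
\end{subsub}

Our constants are at most the constants $c_l$, $d_i$ of \cite[7.1]{DT}, see
\ref{oldconst}. This gives the main result of \cite{DT} in the following form.

\begin{subsub}\label{mainDT}{\bf Theorem:}
The conclusions of Theorem \ref{main} hold if all $\alpha_i$ and all $\beta_l$
are positive and
\begin{equation}\label{condDT}
\lambda_2\ \ge\ a_{21}\sum_l\mu_l\,c_l,\qquad
\mu_{s-1}\ \ge\ b_{s,s-1}\,d_1\sum_i\alpha_i\,a_{i1} .
\end{equation}
\end{subsub}

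In \cite[6.1.1, 7.2.2, 7.5.3]{DT} these hypotheses yield the geometric quotient.
The projective quotient is obtained there for the types $(2,1)$, $(2,2)$ and
$(3,1)$, with a separate list of inequalities for each
\cite[8.1.3, 8.2.1]{DT}.
\end{sub}

\begin{sub}{\sc The type $(2,1)$.}

In this case the polarization is determined by $t=m_2\lambda_2$, with $0<t<1$.
There is a single constant $c_1$, called $c(m_2)$ in \cite[1.5]{DT}.

\begin{subsub}\label{main21}{\bf Theorem:}
Let $(r,s)=(2,1)$ and $a=\dim\Hom(\ke_1,\ke_2)$. The conclusions of Theorem
\ref{main} hold if
\[
t>\frac{am_2}{am_2+m_1}\qquad\text{and}\qquad t\ge a\,c(m_2)\,\frac{m_2}{n_1}.
\]
\end{subsub}

This contains Theorem 1.5.1 of \cite{DT}, where the first denominator is printed
as $a+m_1$, a stronger requirement. Theorem 1.5.2 of \cite{DT} is the same
statement for $m_1\ko(-2)\oplus m_2\ko(-1)\to n_1\ko$ on $\mathbb P_n$, with
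Dr\'ezet's values of $c(m_2)$ inserted (see \cite{Dr} and \cite[9.1.1]{DT}).
\end{sub}

\begin{sub}{\sc The idea of the proof.}

The spaces $\Hom(\ke_i,\ke)$ form a projective module $P$, and the spaces
$\Hom(\kf,\kf_l)$ form a projective module $Q$. A morphism $w$ is the same as
the pairing $(y,x)\mapsto y\circ w\circ x$ between them. Pairings between
\emph{arbitrary} modules of the same dimensions have a projective moduli space,
by a theorem of A.~King. Their semi-stability is decided by the pairs of
orthogonal submodules of greatest weight.

Now enlarge one member of an orthogonal pair, and shrink the other just enough
to keep the two orthogonal. Under \eqref{cond} this exchange raises the weight,
provided that the part added is a quotient of $P$ (or of $Q$) with no projective
summand. Two facts follow, each in a few lines. First, in $(P,Q)$ the pairs of
greatest weight consist of direct summands, so that the two notions of
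(semi-)stability agree. Second, the modules of a semi-stable pairing are
isomorphic to $P$ and $Q$, so that all of King's space comes from $W$.

These two facts take the place of sections 7 and 8 of \cite{DT}. We need no
intermediate group action, no separate estimate for stable points, no
description of the boundary by ranks and factorizations, and no distinction of
types.
\end{sub}

\begin{sub}{\sc Earlier work.}

The reductive group, the associated weights and the plan of restricting King's
quotient are taken from \cite{DT}. Proposition \ref{transfer} is a standard
induction argument, used in the same way in \cite[6.1.1]{DT}. The dimension
count in Lemma \ref{estimate} and the passage to a smallest direct summand in
Proposition \ref{compare} are intrinsic forms of steps in \cite[7.2]{DT}.
Pairings of projective modules are, after dualizing one factor, the prinjective
modules of de la Pe\~na and Simson \cite{PS}. Testing semi-stability on extremal
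subobjects is a familiar device, as in the Harder--Narasimhan filtration or the
tight submodules of \'Alvarez-C\'onsul and King \cite{AK}. What we add is the
symmetric exchange lemma \ref{exchange} and its use for both halves of the
problem.

Further polarizations with quotients were found by Dr\'ezet \cite{Dr} through
mutations, and by Maican \cite{Ma} through estimates for particular types. Both
rely on \cite{DT}. The general non-reductive invariant theory of \cite{BDHK} and
\cite{HHJ} requires a grading and hypotheses on unipotent stabilizers. We know
of no derivation of the bounds of \cite{DT} from it, and we do not use it.
\end{sub}

\begin{sub}{\sc Plan of the paper.}

Section 2 translates the problem into modules and pairings. Section 3 recalls
the results of King and Luna that we use, and reduces the theorem to two
statements. These are proved in section 4, which completes the proof of Theorem
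\ref{main}. In section 5 we compare the constants and deduce Theorems
\ref{mainDT} and \ref{main21}. Section 6 contains two examples.
\end{sub}

\section{Decomposable morphisms as pairings}

\begin{sub}\label{setting}{\sc The data.}

As in \cite[2.1]{DT}, the sheaves may be forgotten. We are given finite
dimensional spaces $A_{ji}$ ($i\le j$), $B_{ml}$ ($l\le m$) and $H_{li}$, with
associative compositions
\[
A_{kj}\ot A_{ji}\to A_{ki},\quad H_{lj}\ot A_{ji}\to H_{li},\quad
B_{ml}\ot H_{li}\to H_{mi},\quad B_{nm}\ot B_{ml}\to B_{nl},
\]
in which $A_{ii}=B_{ll}=\C$ act as scalars. The standing assumptions are:
\begin{enumerate}
\item[(S)] The compositions are surjective.
\item[(N)] If $0\ne h\in H_{lj}$, then $hA_{ji}\ne0$ for $i\le j$ and
$B_{ml}h\ne0$ for $m\ge l$.
\end{enumerate}
Condition (N) is stated in \cite{DT} in transposed form, as the surjectivity of
$H_{li}^*\ot A_{ji}\to H_{lj}^*$ and $H_{mj}^*\ot B_{ml}\to H_{lj}^*$. We may
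suppose $W\neq0$, since otherwise $W^{ss}$ is empty. Then (S) and (N) show that
none of the given spaces is zero.

The data and the hypotheses of Theorem \ref{main} are \emph{symmetric}: one may
interchange $(A,M,\lambda,\alpha)$ with $(B,N^*,\mu,\beta)$, reversing the order
of the indices and of all products.
\end{sub}

\begin{sub}\label{modules}{\sc Modules.}

An \emph{$A$-module} $X$ is a family of finite dimensional spaces
$X_1,\dots,X_r$ with associative and unital products $X_j\ot A_{ji}\to X_i$. In
other words, it is a right module over the algebra $A=\bigoplus A_{ji}$. We call
$X_i$ its part of degree $i$. A \emph{$B$-module} $Y$ has products
$B_{ml}\ot Y_l\to Y_m$. Their weights are
\[
\alpha(X)=\sum_i\alpha_i\dim X_i,\qquad \beta(Y)=\sum_l\beta_l\dim Y_l .
\]

The families $H_{l\bu}=(H_{li})_i$ and $A_{j\bu}=(A_{ji})_i$ are $A$-modules,
where $A_{ji}=0$ for $i>j$. Evaluation at $1\in A_{jj}$ gives
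$\Hom(A_{j\bu},X)=X_j$, and the $A_{j\bu}$ are the indecomposable projective
modules. In the same way we have $B$-modules $H_{\bu i}$ and $B_{\bu l}$. By
\eqref{weights},
\[
\alpha(A_{j\bu})=\lambda_j,\qquad\beta(B_{\bu l})=\mu_l .
\]
Hence the projective modules
\[
P=\bigoplus_jM_j\ot A_{j\bu},\qquad Q=\bigoplus_lN_l^*\ot B_{\bu l}
\]
both have weight $1$.

A module is \emph{projective-free} if it has no non-zero projective direct
summand, or equivalently no non-zero projective quotient. Every module is the
direct sum of a projective and a projective-free one.
\end{sub}

\begin{sub}{\sc Pairings.}

A \emph{pairing} $\phi$ on an $A$-module $X$ and a $B$-module $Y$ is a family of
bilinear maps $Y_l\times X_i\to H_{li}$ such that
$\phi(by,xa)=b\,\phi(y,x)\,a$. Submodules $X'\subset X$, $Y'\subset Y$ form an
\emph{orthogonal pair} if $\phi(Y',X')=0$. The \emph{weight} of the pair is
$\alpha(X')+\beta(Y')$. The pairs $(X,0)$ and $(0,Y)$ are called
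\emph{trivial}.

A pairing on $(P,Q)$ is determined by its restrictions
$N_l^*\times M_i\to H_{li}$, and these are arbitrary. So the space of such
pairings is
\[
W=\bigoplus_{i,l}\Hom(M_i,N_l\ot H_{li}).
\]
Moreover $\End(P)=\bigoplus_{i\le j}\Hom(M_i,M_j\ot A_{ji})$ is the algebra of
triangular matrices which describes $\End(\ke)$. Likewise $\End(Q)$ is opposite
to the algebra which describes $\End(\kf)$. Thus $G=\Aut(P)\times\Aut(Q)$,
acting on pairings by transport of structure.

\begin{subsub}\label{summands}{\bf Lemma:}
A point $w\in W$ is semi-stable (resp.\ stable) if and only if every non-trivial
orthogonal pair of direct summands of $P$ and $Q$ has weight $\le1$ (resp.\
$<1$).
\end{subsub}

\begin{proof}
To subspaces $M'_i\subset M_i$, $N'_l\subset N_l$ associate the direct summands
\[
P'=\bigoplus M'_i\ot A_{i\bu},\qquad Q'=\bigoplus(N_l/N'_l)^*\ot B_{\bu l}.
\]
They are orthogonal for $w$ exactly when $w$ maps each $M'_i$ into
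$\bigoplus_lN'_l\ot H_{li}$. The weight of the pair is
$\sum\lambda_i\dim M'_i+1-\sum\mu_l\dim N'_l$. By the Krull--Schmidt theorem,
applied to a summand and to a complement, every pair of direct summands is a
$G$-translate of such a pair $(P',Q')$. So the stated condition is \eqref{ss}
for all points of $Gw$.
\end{proof}
\end{sub}

\section{Reduction to a reductive group}

\begin{sub}\label{king}{\sc Results of A.~King and D.~Luna.}

Consider the representations of a finite quiver without oriented cycles on fixed
spaces $V_v$, with the action of $\bg=\prod\GL(V_v)$. Let $\theta_v$ be rational
numbers with $\sum\theta_v\dim V_v=0$. A representation is semi-stable (resp.\
stable) if $\sum\theta_v\dim V'_v\le0$ (resp.\ $<0$) for every non-zero proper
subrepresentation $V'$. Let $R$ be a closed $\bg$-invariant set of
representations, with its reduced structure.
\begin{enumerate}
\item[(i)] The loci $R^s\subset R^{ss}$ are open, and there is a good quotient
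$\pi:R^{ss}\to\M$ by $\bg$ with $\M$ projective. We have $R^s=\pi^{-1}(\M^s)$
for an open set $\M^s$, over which the fibres of $\pi$ are orbits with
stabilizer $\C^*$.
\item[(ii)] The map $R^s\to\M^s$ is a principal $\bg/\C^*$-bundle for the
\'etale topology.
\end{enumerate}
Statement (i) is proved in \cite{Ki} for the space of all representations, and
in characteristic zero good quotients restrict to closed invariant subvarieties.
Statement (ii) is the slice theorem \cite{Lu} in the case of trivial
stabilizers.

Here, as in \cite[6.1]{DT}, a \emph{good quotient} is an invariant, affine,
surjective morphism which identifies the functions on any open set of the target
with the invariant functions on its preimage, and which sends disjoint closed
invariant sets to disjoint closed sets. It is \emph{geometric} if its fibres are
orbits, all of one dimension.
\end{sub}

\begin{sub}\label{variety}{\sc The variety of all pairings.}

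Let $R$ be the set of triples $(X,Y,\phi)$, where $X$ is an $A$-module structure
on the vector spaces $P_i$, $Y$ is a $B$-module structure on the vector spaces
$Q_l$, and $\phi$ is a pairing on $(X,Y)$. The reductive group
$\bg=\prod\GL(P_i)\times\prod\GL(Q_l)$ acts on $R$.

Choose bases of the spaces $A_{ji}$, $H_{li}$, $B_{ml}$. A triple then becomes a
collection of linear maps
\[
P_j\to P_i\quad(i<j),\qquad P_i\to Q_l^*,\qquad Q_m^*\to Q_l^*\quad(l<m),
\]
subject to polynomial equations. So $R$ is a closed invariant set of
representations of a quiver without oriented cycles. It contains $W$ as the
closed subvariety on which $X=P$ and $Y=Q$.

The subrepresentations of $(X,Y,\phi)$ are the families
$(X'_i,(Y_l/Y'_l)^*)$ with $(X',Y')$ an orthogonal pair. Give $P_i$ the weight
$\alpha_i$ and $Q_l^*$ the weight $-\beta_l$. King's sum for this
subrepresentation is then $\alpha(X')+\beta(Y')-1$. Call an orthogonal pair
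\emph{heaviest} if no orthogonal pair has greater weight. Such pairs exist,
since only finitely many weights occur. We obtain:
\begin{quote}
\emph{A triple is semi-stable if and only if the trivial pairs are heaviest. It
is stable if and only if they are the only heaviest pairs.}
\end{quote}
\end{sub}

\begin{sub}{\sc Restriction of the quotient.}

\begin{subsub}\label{transfer}{\bf Proposition:}
The conclusions of Theorem \ref{main} hold, with $W^{ss}/\!/G=\M$ and
$W^s/G=\M^s$, provided that
\begin{enumerate}
\item[(a)] $W\cap R^{ss}=W^{ss}$ and $W\cap R^s=W^s$;
\item[(b)] $X\cong P$ and $Y\cong Q$ for every $(X,Y,\phi)\in R^{ss}$.
\end{enumerate}
\end{subsub}

\begin{proof}
The stabilizer in $\bg$ of the module structures $(P,Q)$ is $G$, so their orbit
is $\bg/G$. By (b), forgetting $\phi$ defines an equivariant morphism
$R^{ss}\to\bg/G$. By (a), its fibre over the base point is $W^{ss}$. Pull back
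the principal $G$-bundle $\bg\to\bg/G$ along this morphism. The total space is
smooth over $R^{ss}$, hence reduced, and $(g,\rho)\mapsto(g,g^{-1}\rho)$
identifies it with $\bg\times W^{ss}$. Therefore
\[
q:\bg\times W^{ss}\longrightarrow R^{ss},\qquad (g,w)\longmapsto gw,
\]
is a principal $G$-bundle. For a $\bg$-invariant set $Z\subset R^{ss}$ we have
$q^{-1}(Z)=\bg\times(Z\cap W^{ss})$. So $Z\mapsto Z\cap W^{ss}$ is a bijection
onto the $G$-invariant subsets of $W^{ss}$, under which closed sets correspond
to closed sets and orbits to orbits. If $Z$ is open, then
\[
\ko(Z)^{\bg}=\ko(q^{-1}(Z))^{\bg\times G}=\ko(Z\cap W^{ss})^G .
\]
The restriction of $\pi$ to the closed subvariety $W^{ss}$ is also affine. Hence
$W^{ss}\to\M$ is a good quotient by $G$, and $\M$ is normal because $W^{ss}$ is.

By (a), the preimage of $\M^s$ is $W^s$, and there the fibres are $G$-orbits with
stabilizer $\C^*$. Finally $\bg\times W^s\to R^s\to\M^s$ is a smooth surjection
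from a smooth variety, so $\M^s$ is smooth.
\end{proof}
\end{sub}

\section{Semi-stability and projectivity}

\begin{sub}\label{constants}{\sc The constants.}

We define $\bar c_l$, $\bar d_i$ as the least non-negative numbers such that
\[
\dim\Hom(E,H_{l\bu})\le\bar c_l\dim E_1,\qquad
\dim\Hom(F,H_{\bu i})\le\bar d_i\dim F_s
\]
for all projective-free quotients $E$ of $P$ and $F$ of $Q$. They are finite.
Indeed the dimensions are bounded, and by (N) a homomorphism to $H_{l\bu}$
(resp.\ $H_{\bu i}$) which vanishes in degree $1$ (resp.\ $s$) is zero.

If $r\geq2$, every projective-free $A$-module $E$ satisfies
\begin{equation}\label{gen}
E_1=E_2A_{21}.
\end{equation}
For by (S) the subspace $E_2A_{21}$ contains $E_jA_{j1}=E_jA_{j2}A_{21}$ for all
$j\ge2$. So a complement $C$ of it in $E_1$ gives a projective direct summand
$C\ot A_{1\bu}$ of $E$.

For the rest of this section we assume the hypotheses of Theorem \ref{main}.

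\begin{subsub}\label{estimate}{\bf Lemma:}
If $E$ is a non-zero projective-free quotient of $P$, then
\[
\alpha(E)>\sum_l\beta_l\dim\Hom(E,H_{l\bu}).
\]
\end{subsub}

\begin{proof}
We have $r\ge2$, since for $r=1$ all modules are projective. By \eqref{gen} and
$\lambda_2=a_{21}\alpha_1+\alpha_2$,
\[
\alpha(E)\ \ge\ \alpha_1\dim E_1+\alpha_2\dim E_2\ \ge\
\frac{\lambda_2}{a_{21}}\dim E_1 .
\]
Equality in both places would mean that $E_i=0$ for $i\ge3$ and that
$E_2\ot A_{21}\to E_1$ is bijective. Then $E\cong E_2\ot A_{2\bu}$ would be
projective. So \eqref{cond} gives $\alpha(E)>\sum_l\beta_l\bar c_l\dim E_1$, and
the lemma follows.
\end{proof}
\end{sub}

\begin{sub}{\sc The exchange.}

\begin{subsub}\label{exchange}{\bf Lemma:}
Let $(X',Y')$ be a heaviest pair of $(X,Y,\phi)\in R$. Let
$X'\subset X''\subset X$ be a submodule such that $X''/X'$ is isomorphic to a
projective-free quotient of $P$. Then $X''=X'$.
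\end{subsub}

\begin{proof}
Put $E=X''/X'$, and let $Y''_l$ be the kernel of the linear map
\[
Y'_l\longrightarrow\Hom(E,H_{l\bu}),\qquad y\longmapsto\phi(y,\cdot).
\]
The $Y''_l$ form a submodule $Y''$ of $Y'$, which is orthogonal to $X''$. In
passing from $(X',Y')$ to $(X'',Y'')$ we gain the weight $\alpha(E)$ and lose at
most $\sum_l\beta_l\dim\Hom(E,H_{l\bu})$. If $E$ were non-zero, the new pair
would be heavier by Lemma \ref{estimate}.
\end{proof}

\begin{subsub}\label{compare}{\bf Proposition:}
For $w\in W$, every heaviest pair consists of direct summands of $P$ and $Q$.
Consequently $W\cap R^{ss}=W^{ss}$ and $W\cap R^s=W^s$.
\end{subsub}

\begin{proof}
Let $(X',Y')$ be heaviest, and let $X''$ be a direct summand of $P$ of least
dimension containing $X'$. Then $X''/X'$ is a quotient of $P$. If it had a
non-zero projective quotient $D$, the kernel of $X''\to D$ would be a smaller
direct summand containing $X'$. So $X''/X'$ is projective-free, and $X'=X''$ by
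Lemma \ref{exchange}. By symmetry $Y'$ is a direct summand too.

If $w\notin R^{ss}$, a heaviest pair has weight $>1$. If $w\notin R^s$, some
non-trivial pair is heaviest, and it has weight $\ge1$. As these pairs consist
of direct summands, Lemma \ref{summands} gives $w\notin W^{ss}$ and
$w\notin W^s$ respectively. The opposite inclusions are immediate from the same
lemma.
\end{proof}

\begin{subsub}\label{proj}{\bf Proposition:}
If $(X,Y,\phi)\in R^{ss}$, then $X\cong P$ and $Y\cong Q$.
\end{subsub}

\begin{proof}
Choose a homomorphism $f:P\to X$ of maximal rank. Write $f(P)$ as the direct sum
of a projective module and a projective-free module $E$. The pair $(0,Y)$ is
heaviest, so Lemma \ref{exchange} with $X''=E$ gives $E=0$. Thus $f(P)$ is
projective, and $\ker f$ is a direct summand of $P$.

Suppose that $\ker f\ne0$. Then $P\cong P'\oplus A_{j\bu}$ for some $j$, with
$f$ zero on the second summand. The map $P_j\to X_j$ is not injective, and
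$\dim P_j=\dim X_j$, so it misses some $x\in X_j$. Keep $f$ on $P'$ and send the
generator of $A_{j\bu}$ to $x$. This homomorphism has greater rank than $f$, a
contradiction. So $f$ is injective, hence an isomorphism. By symmetry
$Y\cong Q$.
\end{proof}
\end{sub}

\begin{sub}{\sc Proof of Theorem \ref{main}.}

Propositions \ref{compare} and \ref{proj} are the conditions (a) and (b) of
Proposition \ref{transfer}.\qed
\end{sub}

\section{Comparison of the constants}

\begin{sub}\label{oldconst}{\sc The constants of Dr\'ezet and Trautmann.}

Let $r\ge2$ and $P^+=\bigoplus_{i\ge2}M_i\ot A_{i\bu}$. The \emph{support} of a
subspace $L\subset P^+_1$ is the smallest family of subspaces
$M'_i\subset M_i$, $i\ge2$, with $L\subset\bigoplus M'_i\ot A_{i1}$. It is
\emph{full} if $M'_i=M_i$ for all $i\geq 2$. In \cite[7.1]{DT}, $c_l$ is the
least non-negative number such that
\begin{equation}\label{old}
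\nu_l(L):=\codim\delta_l(L\ot H_{l1}^*)\ \le\ c_l\codim L
\end{equation}
for all proper subspaces $L$ with full support. Here
$\delta_l:P_1^+\ot H_{l1}^*\to\bigoplus_{i\ge2}M_i\ot H_{li}^*$ is induced by
the compositions. The $d_i$ are defined symmetrically.

The target of $\delta_l$ is dual to $\Hom(P^+,H_{l\bu})$, and
$\langle f,\delta_l(x\ot\eta)\rangle=\eta(f(x))$. Therefore
\[
\nu_l(L)=\dim\{f\in\Hom(P^+,H_{l\bu})\ :\ f(L)=0\}.
\]
By (N), the inequality \eqref{old} also holds for $L=P_1^+$.

\begin{subsub}\label{smaller}{\bf Lemma:}
We have $\bar c_l\le c_l$ and $\bar d_i\le d_i$.
\end{subsub}

\begin{proof}
By symmetry it suffices to treat $\bar c_l$. By \eqref{gen}, a projective-free
quotient of $P$ has the form $E=P^+/K$. As $\dim\Hom(E,H_{l\bu})\le\nu_l(K_1)$
and $\dim E_1=\codim K_1$, we need only show that $K_1$ satisfies \eqref{old}.

Let $(M'_i)$ be the support of $K_1$. The image of $K$ in the projective module
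$(M_2/M'_2)\ot A_{2\bu}$ vanishes in degree $1$, and so is zero. This projective
module is thus a quotient of $E$, whence $M'_2=M_2$. For $r=2$ the support is
full and we are done.

For $r\geq3$ we first show that
\begin{equation}\label{graph}
h_{lj}\le c_l\,a_{j1}\qquad(j\ge3).
\end{equation}
By (S) there are $u\in A_{j2}$ and $v\in A_{21}$ with $uv\ne0$. Choose bases of
the $M_i$ and basis vectors $e\in M_2$, $e'\in M_j$. Define a surjection
$P^+\to A_{j\bu}$ by sending $e$ to $u$, $e'$ to $1$ and the other basis vectors
to $0$. Its kernel $L$ in degree $1$ contains $e\ot v-e'\ot uv$, and it contains
$e''\ot A_{i1}$ for each other basis vector $e''\in M_i$. So $L$ has full
support. Since $\codim L=a_{j1}$ and
$\nu_l(L)\ge\dim\Hom(A_{j\bu},H_{l\bu})=h_{lj}$, we get \eqref{graph}.

Now write $M_j=M'_j\oplus M''_j$ for $j\ge3$. The subspace
$L'=K_1\oplus\bigoplus_{j\geq3}M''_j\ot A_{j1}$ has full support, and
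\[
\nu_l(K_1)=\nu_l(L')+\sum_{j\ge3}h_{lj}\dim M''_j,\qquad
\codim K_1=\codim L'+\sum_{j\ge3}a_{j1}\dim M''_j .
\]
So \eqref{old} for $L'$ and \eqref{graph} give \eqref{old} for $K_1$.
\end{proof}
\end{sub}

\begin{sub}{\sc Proof of Theorems \ref{mainDT} and \ref{main21}.}

By (N), right multiplication by the elements of a basis of $A_{i1}$ embeds the
$B$-module $H_{\bu i}$ in a sum of $a_{i1}$ copies of $H_{\bu1}$. Hence
$\bar d_i\le a_{i1}\bar d_1\le a_{i1}d_1$. Also $\bar c_l\le c_l$, and
$\beta_l\le\mu_l$ by \eqref{weights}. So \eqref{condDT} implies \eqref{cond},
which proves Theorem \ref{mainDT}.

For the type $(2,1)$ we have $\beta_1=\mu_1=1/n_1$, $\alpha_1=(1-t)/m_1$ and
$\alpha_2=t/m_2-a\alpha_1$. The first inequality of Theorem \ref{main21} says
that $\alpha_2>0$, and the second is \eqref{condDT}.\qed
\end{sub}

\begin{sub}\label{empty}{\sc Remark on the case $r\ge3$.}

For $r\ge3$ the smaller constants matter, because the hypotheses of Theorem
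\ref{mainDT} then force $W^{ss}$ to be empty. Indeed $a_{31}\le a_{32}a_{21}$,
so \eqref{weights}, \eqref{condDT} and \eqref{graph} give
\[
\lambda_3>\frac{a_{31}}{a_{21}}\lambda_2\ge a_{31}\sum_l\mu_lc_l
\ge\sum_l\mu_lh_{l3}.
\]
But any $w$ maps a given line of $M_3$ into $\bigoplus N'_l\ot H_{l3}$ for
suitable $N'_l$ with $\dim N'_l\le h_{l3}$, and this violates \eqref{ss}.
Theorem \ref{main} does give non-empty quotients with $r=3$, see \ref{ex31}.
\end{sub}

\section{Examples}

\begin{sub}{\sc An example of type $(2,2)$.}

For the morphisms $m_1\ko(-2)\oplus2\ko(-1)\to2\ko\oplus n_2\ko(1)$ on
$\mathbb P_3$ one has $a_{21}=b_{21}=4$, $c_1=d_2=1/7$ and $c_2=d_1=4/7$
\cite[9.5]{DT}. By Lemma \ref{smaller}, Theorem \ref{main} applies when
\[
\lambda_2>4\lambda_1,\qquad\mu_1>4\mu_2,\qquad
\tfrac47\,\mu_1\le\lambda_2\le\tfrac74\,\mu_1 .
\]
These conditions hold for $\lambda_2=\mu_1$ slightly less than $1/2$, whatever
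$m_1$ and $n_2$ are. So the restrictions on $m_1$, $n_2$ in \cite[9.5.1]{DT} can
be dropped.
\end{sub}

\begin{sub}\label{ex31}{\sc An example of type $(3,1)$.}

Consider the morphisms $\ko(-4)\oplus\ko(-2)\oplus\ko(-1)\to5\ko$ on
$\mathbb P_3$. Here $a_{21}=10$, $a_{32}=4$ and $a_{31}=20$. We claim that
$\bar c_1\le1/26$, whereas $c_1\ge1/5$ by \eqref{graph}.

Let $E=P^+/K$ be projective-free. A non-zero homomorphism $E\to H_{1\bu}$ is
given by a quadratic form $q$ and a linear form $z$. Its image is not
projective, so $z\ne0$ and $z$ does not divide $q$. Hence $K$ lies in degree $1$
and consists of relations $(zu,-qu)$ with $u$ linear, and $\dim E_1\ge30-4$. As
$K\ne0$, any other homomorphism $(q',z')$ satisfies $zq'=qz'$, so it is a
multiple of $(q,z)$. This proves the claim.

Theorem \ref{main} therefore applies when all $\alpha_i>0$ and
$\lambda_2\ge1/13$. This range contains the one proposed in \cite[9.6]{DT}. It
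contains $(\lambda_1,\lambda_2,\lambda_3)=\frac1{100}(1,20,79)$, for which the
morphism with columns
\[
w_1=(0,0,0,0,z_1^4),\qquad w_2=(z_1^2,0,0,0,z_0^2),\qquad
w_3=(z_0,z_1,z_2,z_3,0)
\]
is stable. To see this, add arbitrary multiples of later columns to earlier
ones. The last entries of $w_1$ and $w_2$ stay non-zero, and the first and last
entries of $w_2$ stay independent. So a subspace $N'_1$ which receives $w_1$,
$w_2$ or $w_3$ has dimension at least $1$, $2$ or $4$ respectively. If it
receives $w_3$ and another column, it has dimension $5$. Thus \eqref{ss} is
strict in every non-trivial case.
\end{sub}

\end{document}
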